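\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\bbG}{\mathbb G}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\fS}{\mathfrak S}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\NChow}{NChow}
\DeclareMathOperator{\NNum}{NNum}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\sVect}{sVect}
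\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\sGal}{sGal}
\DeclareMathOperator{\tr}{tr}

\title[Noncommutative motives and simple algebras]{Noncommutative numerical motives,\\ simple algebras, and super-fiber functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short direct proof of the theorem of Marcolli and Tabuada that noncommutative numerical motives form a super-Tannakian category, which is neutral when the field of coefficients is algebraically closed. The proof does not invoke Deligne's characterization of super-Tannakian categories, and it involves no descent of fiber functors. One increasing chain of simple algebras produces a super-fiber functor, and this functor itself shows that its field of definition is algebraic over the field of coefficients. We then deduce the conditional results on Tannakian structures and motivic Galois groups.
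\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Noncommutative motives}
Let $k$ be a commutative ring and $F$ a field of characteristic zero. Kontsevich's category $\NChow(k)_F$ of noncommutative Chow motives has a numerical counterpart $\NNum(k)_F$, defined by Marcolli and Tabuada in \cite{Semi}; see \S\ref{sec:motives}. The main unconditional result of their subsequent article \cite[Thm.~1.2]{MT} applies in two situations:
\begin{itemize}
\item[(i)] $K_0(k)=\bbZ$ (for instance, $k$ is local) and $F$ is a $k$-algebra;
\item[(ii)] $k$ and $F$ are field extensions of a common field.
\end{itemize}
It says that $\NNum(k)_F$ is {\em super-Tannakian}. That is, the category is abelian and has a {\em super-fiber functor}: an exact faithful $F$-linear $\otimes$-functor to the category $\sVect(K)$ of finite dimensional super vector spaces over some field $K\supset F$. It says moreover that, for $F$ algebraically closed, the category is {\em neutral}, meaning that one can take $K=F$.

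The proof in \cite{MT} obtains semi-simplicity from a theorem of Andr\'e and Kahn \cite{AKerr} and a change of coefficients, verifies Schur-finiteness, and then quotes Deligne's theorem \cite{Deligne}. Nearly all of the work lies in this last step. Deligne first constructs a super-fiber functor over a super-commutative ring \cite[\S2]{Deligne}. For finitely generated categories he then descends it to $F$, using a theory of super-fiber functors and their isomorphisms \cite[\S\S3--4]{Deligne}. No finite generation is available for $\NNum(k)_F$, so a further limit argument is required. This was announced by Deligne and written out by Coulembier \cite[Thm.~6.4.1]{Coul}. Deligne's theorem is also the tool used for other numerical quotients; see for example \cite[Thm.~3.2]{Heid}.

\subsection*{Motivating questions}
The length of this chain of results suggests two questions.

\smallbreak
{\bf Question I:} {\it Can a super-fiber functor on $\NNum(k)_F$ be built by hand?}

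{\bf Question II:} {\it Can neutrality be read off from the construction, without descent?}

\subsection*{Statement of results}
The answer to both questions is yes.

\begin{theorem}\label{thm:main}
Assume that $K_0(k)_\bbQ=\bbQ$ and $k\otimes_\bbZ\bbQ\neq0$. Then $\NNum(k)_F$ is abelian semi-simple and has a super-fiber functor over an algebraic extension of $F$. In particular it is super-Tannakian, and it is neutral if $F$ is algebraically closed.
\end{theorem}

The hypotheses hold in both (i) and (ii), so Theorem~\ref{thm:main} contains \cite[Thm.~1.2]{MT}. It is a special case of a statement about tensor categories. Let $\cC$ be an essentially small, $F$-linear, additive, rigid symmetric monoidal category with $\End(\one)=F$. The morphisms $f\colon X\to Y$ such that $\tr(gf)=0$ for all $g\colon Y\to X$ form a $\otimes$-ideal $\cN$; see \cite[Lemma~7.1.1]{AK}. By a {\em realization} of $\cC$ we mean an $F$-linear $\otimes$-functor $H\colon\cC\to\sVect(L)$, for some field $L\supset F$.

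\begin{theorem}\label{thm:general}
If $\cC$ has a realization, then $\cS:=(\cC/\cN)^\natural$ is abelian semi-simple and has a super-fiber functor over an algebraic extension of $F$.
\end{theorem}

The proof occupies \S\S\ref{sec:semi}--\ref{sec:super} and the appendix. We split the objects of $\cS$ one after another, and pass to a simple quotient algebra after each step. The union $A$ of the resulting chain gives the functor $\omega=\Gamma(-\otimes A)$, where $\Gamma$ denotes invariants. We then apply $\omega$ to the very chain that defined it. Each step becomes a finitely generated extension of super-commutative rings, and Chevalley's extension lemma shows that no step creates a transcendental invariant. This one observation replaces both the descent and the limit argument. The only results quoted along the way are Chevalley's lemma and the branching rule for symmetric groups.

The individual tools have precedents. The semi-simplicity argument is in substance that of Jannsen \cite{Jannsen} and Andr\'e--Kahn \cite{AKerr}. The splitting step is Deligne's \cite[\S2]{Deligne}; we reprove it, with a dimension count in place of Schur functors. Simple quotients of algebras are used in connection with fiber functors in \cite{Coul}. Bounding invariants by Chevalley's lemma is the ``no new constants'' argument of Picard--Vessiot theory \cite[Lemma~1.17]{PS}. Maurischat \cite{Maur} gave a categorical version of that argument for a single object, and our Lemma~\ref{lem:chevalley} is a variant of his Theorem~2.1 with no flatness hypothesis. Our contribution is to arrange these tools in one chain that proves both halves of the theorem.

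The conditional results of \cite{MT} follow quickly. Consider two conditions on a realization $H$:
\begin{itemize}
\item[$(C_H)$] for every $X\in\cC$, the projector onto the odd part of $H(X)$ equals $H(p_X)$ for some $p_X\in\End(X)$;
\item[$(D_H)$] $\Ker H=\cN$.
\end{itemize}
When $k$ is a field and one of $k$, $F$ contains the other, periodic cyclic homology is a realization $HP$ of $\NChow(k)_F$, with $L$ the larger field. The noncommutative standard conjectures $C_{NC}$ and $D_{NC}$ of \cite{MT} amount to $(C_{HP})$ and $(D_{HP})$.

\begin{corollary}\label{cor:tannaka}
Under $(C_H)$, changing the symmetry of $\cS$ by signs yields a Tannakian category $\cS^\dagger$, which is neutral if $F$ is algebraically closed. If $(D_H)$ also holds, then $H$ induces an $L$-valued fiber functor on $\cS^\dagger$.
\end{corollary}

\begin{corollary}\label{cor:galois}
Let $k=F$. Assume Grothendieck's standard conjectures $C$ and $D$, as well as $C_{NC}$ and $D_{NC}$. Then there is a surjective homomorphism
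\[
\Gal(\NNum^\dagger(k)_k)\longrightarrow\Ker\bigl(t\colon\Gal(\Num^\dagger(k)_k)\to\bbG_m\bigr),
\]
where $t$ is the character of the Tate motive. The same holds for the super-Galois groups of $\NNum(k)_k$ and $\Num(k)_k$.
\end{corollary}

These corollaries recover Theorems 1.4, 1.6 and 1.7 of \cite{MT}. They are proved in \S\ref{sec:galois}, which is not needed for Theorem~\ref{thm:main}. We do not revisit the comparisons between commutative and noncommutative standard conjectures made in \cite{MT}.

\medbreak
\noindent\textbf{Conventions:} The field $F$ has characteristic zero, $\otimes$-functors are symmetric, and $(-)^\natural$ is idempotent completion. The dimension of a super vector space is its total dimension. We write $s_n$ and $a_n$ for the symmetrizer and the antisymmetrizer in $\bbQ[\fS_n]$. Results in preprints and in \cite{Semi,MT} are numbered as on the arXiv.

\section{Noncommutative pure motives}\label{sec:motives}
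In this section we check that Theorem~\ref{thm:general} applies to noncommutative motives.

Let $\cC_0$ be the category whose objects are the smooth and proper dg categories over $k$, with $\Hom(\cA,\cB)=K_0(\cA^{\mathrm{op}}\otimes^{\mathbb L}_k\cB)$. It is additive and rigid symmetric monoidal. It is essentially small, because such dg categories are of finite type \cite[\S2]{TV}. By definition $\NChow(k)_F=(\cC_0\otimes F)^\natural$, and the endomorphism ring of its unit is $K_0(k)_F$. We use two standard facts.
\begin{itemize}
\item[(a)] Intersection numbers of correspondences are categorical traces \cite[Cor.~4.4]{Semi}. Hence $\NNum(k)_F=(\NChow(k)_F/\cN)^\natural$.
\item[(b)] Hochschild homology is an additive $\otimes$-functor $HH$ from $\cC_0$ to the derived category of perfect complexes of $k$-modules; see \cite[\S6.1]{Tab} and \cite[\S6]{Semi}.
\end{itemize}

\begin{proposition}\label{prop:HH}
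If $k\otimes_\bbZ\bbQ\neq 0$, then there is an $F$-linear $\otimes$-functor $\NChow(k)_F\to\sVect(L)$ for some field $L\supset F$.
\end{proposition}
\begin{proof}
Let $L$ be a residue field of the nonzero ring $k\otimes_\bbZ F$. Send $\cA$ to the homology of $HH(\cA)\otimes_k^{\mathbb L}L$, graded modulo $2$. By (b) and the K\"unneth formula, this is an additive $\otimes$-functor $\cC_0\to\sVect(L)$. It extends to $\NChow(k)_F$ because its target is $F$-linear and idempotent complete.
\end{proof}

\section{Semi-simplicity}\label{sec:semi}
From here to the end of \S\ref{sec:super}, the data $\cC$, $H$ and $\cS$ are those of Theorem~\ref{thm:general}. Note that $\tr(f)$ is the supertrace of $H(f)$, so that $\Ker H\subset\cN$. The next two statements are all that we need from $H$.

\begin{proposition}\label{prop:semi}
The category $\cS$ is abelian semi-simple.
\end{proposition}
\begin{proof}
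Let $X\in\cC$, and put $E=\End(X)$ and $\overline E=E/\cN(X,X)$. Choose $g_1,\dots,g_r\in E$ such that the $H(g_i)$ have the same $L$-span as $H(E)$. The map $f\mapsto(\tr(g_if))_i$ then embeds $\overline E$ in $F^r$. So $\overline E$ is finite dimensional.

Suppose that $f\in E$ is nilpotent in $\overline E$. For an eigenvalue $\lambda\in\overline L$ of $H(f)$, let $\mu_\lambda$ be its even multiplicity minus its odd multiplicity. Then $\sum_\lambda\mu_\lambda\lambda^j=\tr(f^j)=0$ for all large $j$. By Vandermonde, $\mu_\lambda=0$ for $\lambda\ne0$, and therefore $\tr(f)=0$. Now let $f$ lie in the Jacobson radical of $\overline E$. Every $gf$ is nilpotent, hence has trace zero, and so $f=0$. Thus $\overline E$ is semi-simple.

It follows that all endomorphism algebras in $\cS$ are finite dimensional and semi-simple. Each object is therefore a finite sum of indecomposables, whose endomorphism algebras are division algebras. If $X$ and $Y$ are non-isomorphic indecomposables, then all composites $X\to Y\to X$ and $Y\to X\to Y$ vanish. So $\Hom(X,Y)\oplus\Hom(Y,X)$ is a square-zero ideal of $\End(X\oplus Y)$, and must be zero. The proposition follows.
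\end{proof}

\begin{lemma}\label{lem:count}
For every $X\in\cS$ there exist $n$ and a nonzero $c\in\bbQ[\fS_n]$ that acts as zero on $X^{\otimes n}$.
\end{lemma}
\begin{proof}
The property passes to direct summands, so we may take $X$ in $\cC$. Let $d=\dim H(X)$ and choose $n$ with $n!>d^{2n}$. In a basis of tensors of homogeneous basis vectors, $\fS_n$ acts on $H(X)^{\otimes n}$ by integer matrices of size $d^n$. Hence some nonzero $c$ acts as zero. Its action on $X^{\otimes n}$ lies in $\Ker H\subset\cN$.
\end{proof}

\section{Splitting algebras}\label{sec:split}
In this section we show that each object of $\cS$ becomes a super vector space over a finitely generated algebra.

\subsection*{Algebras and invariants}
Since $\cS$ is semi-simple, the objects of $\Ind\cS$ are just direct sums of simple objects. Let $\cT$ be the category of $\bbZ/2$-graded objects $M=(M_0,M_1)$ of $\Ind\cS$, with the Koszul sign rule. It contains $\cS$ in degree zero, and it contains the super $F$-vector spaces as the sums of even and odd copies of $\one$. Every short exact sequence in $\cT$ splits, so {\em every additive functor on $\cT$ is exact}. This applies to the tensor product and to the functor of {\em invariants}
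\[
\Gamma(M)=\bigl(\Hom(\one,M_0),\Hom(\one,M_1)\bigr),
\]
with values in super $F$-vector spaces. The functor $\Gamma$ is lax symmetric monoidal and commutes with direct sums and filtered colimits. It satisfies $\Gamma(V\otimes M)=V\otimes\Gamma(M)$ for any super vector space $V$.

An {\em algebra} is a commutative, associative, unital algebra in $\cT$. It is {\em finitely generated} if it is a quotient of $\Sym(Y)$ for some $Y$ of finite length. The object $\one$ is simple, so it is a direct summand of every nonzero algebra $A$. Consequently,
\begin{equation}\label{eq:summand}
\text{every $M\in\cT$ is a direct summand of $M\otimes A$.}
\end{equation}
We say that $A$ {\em splits} $X$ if $X\otimes A\simeq V\otimes A$ as $A$-modules, for some $V\in\sVect(F)$. Any algebra that receives a homomorphism from $A$ then splits $X$ as well.

\subsection*{Existence of splitting algebras}
In the next lemma, tensor operations on $A$-modules are taken over $A$.

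\begin{lemma}\label{lem:dichotomy}
Let $M$ be a nonzero dualizable module over an algebra $A$. There is a one-dimensional super vector space $W$ such that $\Sym^m(W\otimes M)\ne0$ for all $m$.
\end{lemma}
\begin{proof}
Otherwise, taking $W$ even and then odd, we find $p,q\geq1$ such that $s_p$ kills $M^{\otimes p}$ and $a_q$ kills $M^{\otimes q}$. A Young diagram with $pq$ boxes has a row of length at least $p$ or a column of length at least $q$. By the branching rule, no simple $\bbQ[\fS_{pq}]$-module is killed by both $s_p$ and $a_q$. These two elements therefore generate the unit two-sided ideal, and so $M^{\otimes pq}=0$. But $M$ is a retract of $M\otimes M^\vee\otimes M$, so $M^{\otimes(j+1)}=0$ implies $M^{\otimes j}=0$ for $j\geq1$. Hence $M=0$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:split}
Every $X\in\cS$ is split by a nonzero finitely generated algebra.
\end{proposition}
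\begin{proof}
Consider the decompositions of $A$-modules
\[
X\otimes A\simeq(V\otimes A)\oplus M,
\]
where $A$ is a nonzero finitely generated algebra and $V\in\sVect(F)$. There is one with $A=\one$ and $V=0$. The element $c\in\bbQ[\fS_n]$ of Lemma~\ref{lem:count} kills $V^{\otimes n}\otimes A$, and hence kills $V^{\otimes n}$ by \eqref{eq:summand}. This forces $\dim V<n$, since $c(v_1\otimes\dots\otimes v_n)\neq0$ for linearly independent homogeneous vectors $v_i$. Choose a decomposition with $\dim V$ maximal. We claim that $M=0$.

Suppose not. The module $M$ is dualizable, being a summand of $X\otimes A$. Take $W$ as in Lemma~\ref{lem:dichotomy} and put $N=W\otimes M$. In the graded algebra
\[
U=\Sym_A(N\oplus N^\vee)=\bigoplus_{i,j}\Sym^i_A(N)\otimes_A\Sym^j_A(N^\vee),
\]
let $\delta\in\Gamma(N\otimes_AN^\vee)$ be the coevaluation of $N$. Define $B=U/(1-\delta)U$.

The algebra $B$ is finitely generated, because $U$ is a quotient of $A\otimes\Sym(Y\oplus Y^\vee)$ with $Y=W\otimes X$.

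The algebra $B$ is nonzero. Otherwise, by exactness of $\Gamma$, the element $1-\delta$ would be invertible in the graded ring $\Gamma(U)$. As $\delta$ is homogeneous of positive degree, it would be nilpotent. But $\delta^m$ is the coevaluation of $\Sym^m_A(N)$, which is a nonzero module.

Finally, the maps $N\to B$ and $N^\vee\to B$ give $B$-linear maps $v\colon N\otimes_AB\to B$ and, by transposition, $u\colon B\to N\otimes_AB$. The composite $vu$ is multiplication by $\delta$, which is the identity of $B$. So $B$ is a summand of $N\otimes_AB$. Tensoring with $W$, we see that $W\otimes B$ is a summand of $M\otimes_AB$. Hence $(V\oplus W)\otimes B$ is a summand of $X\otimes B$, contrary to the maximality of $\dim V$.
\end{proof}

\section{Super-Tannakian structure}\label{sec:super}
In this section we construct the super-fiber functor and determine its field of definition.

\subsection*{A chain of simple algebras}
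An algebra is {\em simple} if it has exactly two ideals. An ideal is proper precisely when the unit does not factor through it. By Zorn's lemma, every nonzero algebra thus has a simple quotient. The union of a chain of simple algebras is simple: a nonzero ideal meets some member of the chain, and hence contains the unit.

If $A$ is simple, then $\Gamma(A)$ is a purely even field. Indeed, multiplication by a nonzero homogeneous $\gamma\in\Gamma(A)$ has a nonzero ideal as its image, so it is onto. By exactness of $\Gamma$, the element $\gamma$ is invertible. It cannot be odd, since odd elements have square zero.

Choose representatives $(X_\alpha)_{\alpha<\kappa}$ of the isomorphism classes of objects of $\cS$, indexed by an ordinal $\kappa$. By Proposition~\ref{prop:split}, choose a nonzero finitely generated algebra $B_\alpha$ that splits $X_\alpha$. Define simple algebras $A_\alpha$ for $\alpha\le\kappa$ by
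\[
A_0=\one,\qquad A_{\alpha+1}=\text{a simple quotient of }A_\alpha\otimes B_\alpha,
\]
taking unions at limit ordinals. This makes sense: $A_\alpha\otimes B_\alpha\neq0$ by \eqref{eq:summand}, and $A_\alpha\to A_{\alpha+1}$ is injective because $A_\alpha$ is simple. The algebra $A=A_\kappa$ is simple and splits every object of $\cS$. Put
\[
K=\Gamma(A),\qquad\omega(M)=\Gamma(M\otimes A)\quad\text{for }M\in\cT.
\]

\begin{proposition}\label{prop:fiber}
The functor $\omega$ is an exact faithful $F$-linear $\otimes$-functor from $\cT$ to super $K$-vector spaces. It commutes with direct sums and sends objects of finite length to finite dimensional spaces.
\end{proposition}
\begin{proof}
Exactness, linearity and compatibility with sums are clear, and $\omega(\one)=K$. For $A$-modules $P$ and $Q$, the lax structure of $\Gamma$ gives a natural map
\[
\Gamma(P)\otimes_K\Gamma(Q)\longrightarrow\Gamma(P\otimes_AQ),
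\]
compatible with associativity, units and symmetry. When $P=V\otimes A$ for a super vector space $V$, this map is the identity of $V\otimes\Gamma(Q)$.

Every $M\in\cT$ is a direct sum of objects of $\cS$ and their parity shifts. So $M\otimes A\simeq V\otimes A$ for some $V$, which is finite dimensional if $M$ has finite length. Hence $\omega$ is a $\otimes$-functor and $\omega(M)\simeq V\otimes K$. If $M\neq0$, then $V\ne0$ by \eqref{eq:summand}. An exact functor that kills no nonzero object is faithful.
\end{proof}

\subsection*{No transcendental invariants}
We now apply $\omega$ to the algebras $A_\alpha$.

\begin{proposition}\label{prop:constants}
For every $\alpha<\kappa$, the field $\Gamma(A_{\alpha+1})$ is algebraic over $\Gamma(A_\alpha)$.
\end{proposition}
\begin{proof}
Let $x\in\Gamma(A_{\alpha+1})$ be transcendental over $\Gamma(A_\alpha)$. We first show that the homomorphism
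\[
A_\alpha[T]=\bigoplus_{i\geq0}A_\alpha T^i\longrightarrow A_{\alpha+1},\qquad T\mapsto x,
\]
is injective. Let $J_d$ be the intersection of its kernel with $\bigoplus_{i\le d}A_\alpha T^i$. If the kernel is nonzero, take the least $d$ with $J_d\neq0$. The coefficient of $T^d$ embeds $J_d$ in $A_\alpha$ as a nonzero ideal, so it gives an isomorphism $J_d\simeq A_\alpha$. The element of $\Gamma(J_d)$ corresponding to $1$ is a monic polynomial over $\Gamma(A_\alpha)$ that vanishes at $x$. This is impossible.

Put $R=\omega(A_\alpha)$ and $P=\omega(A_{\alpha+1})$. By Proposition~\ref{prop:fiber}, these are nonzero super-commutative $K$-algebras, and we get an inclusion $R[T]\subset P$. Moreover, $A_{\alpha+1}$ is a quotient of $A_\alpha\otimes\Sym(Y)$ with $Y$ of finite length. So $P$ is a quotient of $R\otimes_K\Sym_K(\omega(Y))$, and is finitely generated over $R$.

For every $a\in\bbQ$, the element $x-a$ is invertible in the field $\Gamma(A_{\alpha+1})$. Its image $T-a$ is therefore invertible in $P$. This contradicts Lemma~\ref{lem:chevalley}.
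\end{proof}

\subsection*{Proof of Theorem~\ref{thm:general}}
The category $\cS$ is abelian semi-simple by Proposition~\ref{prop:semi}. By Proposition~\ref{prop:fiber}, $\omega$ restricts to a super-fiber functor $\cS\to\sVect(K)$. We have $\Gamma(A_0)=F$, and $\Gamma$ commutes with unions of chains. Proposition~\ref{prop:constants} and transfinite induction now show that $K=\Gamma(A_\kappa)$ is algebraic over $F$.\qed

\subsection*{Proof of Theorem~\ref{thm:main}}
The category $\cC=\NChow(k)_F$ satisfies $\End(\one)=K_0(k)_F=F$, and it has a realization by Proposition~\ref{prop:HH}. Apply Theorem~\ref{thm:general} and fact (a) of \S\ref{sec:motives}.\qed

\section{Tannakian structure and motivic Galois groups}\label{sec:galois}
In this section we deduce the two conditional corollaries.

\subsection*{Proof of Corollary~\ref{cor:tannaka}}
Modulo $\Ker H$, the $p_X$ are idempotent, commute with all morphisms, and satisfy
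\[
1-2p_{X\otimes Y}=(1-2p_X)\otimes(1-2p_Y),
\]
because all of this holds after applying $H$. Since $\Ker H\subset\cN$, they define a functorial decomposition $X=X^+\oplus X^-$ on $\cS$, compatible with tensor products. Let $\cS^\dagger$ be $\cS$ with its symmetry multiplied by $-1$ on the summands $X^-\otimes Y^-$.

For $X\in\cC$ and $n>\dim H(X)$, the morphisms $a_n\circ(1-p_X)^{\otimes n}$ and $s_n\circ p_X^{\otimes n}$ lie in $\Ker H$. Hence $\Lambda^n(X^+)=0=\Sym^n(X^-)$ in $\cS$. Any super-fiber functor must therefore send $X^+$ to an even space and $X^-$ to an odd space, and the same follows for direct summands of $X$. On forgetting the grading, such a functor becomes a fiber functor on $\cS^\dagger$. Apply this to the functor of Theorem~\ref{thm:general} or, under $(D_H)$, to the functor induced by $H$.\qed

\subsection*{Proof of Corollary~\ref{cor:galois}}
We first recall how the groups are defined. By \cite[Thm.~1.12]{Semi} there is a $\otimes$-functor $\Phi\colon\Num(k)_k\to\NNum(k)_k$ that sends the Tate motive to $\one$ and induces isomorphisms
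\begin{equation}\label{eq:orbit}
\bigoplus_{j\in\bbZ}\Hom(\one,M(j))\simeq\Hom(\one,\Phi M).
\end{equation}
(The reference has rational coefficients, but the kernel of the trace pairing commutes with extension of scalars.) As in \cite{MT}, the groups are formed using $HP$ on $\NNum(k)_k$ and $HP\circ\Phi$ on $\Num(k)_k$. We take from \cite[\S\S7--8]{MT} the construction of $HP$ and the identification of $HP\circ\Phi$ with de Rham cohomology graded modulo $2$; these serve to formulate the statement.

By $C$ and $C_{NC}$, the parity projectors of both functors come from morphisms of motives. This has two consequences. First, $\Phi$ respects these morphisms because $HP$ is faithful, so $\Phi$ is a $\otimes$-functor between the modified categories. It induces a homomorphism
\[
\varphi\colon G'=\Gal(\NNum^\dagger(k)_k)\longrightarrow G=\Gal(\Num^\dagger(k)_k).
\]
Second, an automorphism of either super-fiber functor, with coefficients in any super-commutative algebra, commutes with the parity projectors. It therefore has only even matrix entries. So the two super-Galois groups are $G'$ and $G$, and it suffices to treat $\varphi$.

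Let $G_0=\Ker t$. Since $\Phi$ trivializes the Tate motive, $\varphi(G')\subset G_0$. For a finite dimensional representation $V$ of $G$, the subrepresentation $V^{G_0}$ is a sum of powers of the character $t$. Thus \eqref{eq:orbit} gives $\dim V^{G_0}=\dim V^{G'}$, and so $V^{G_0}=V^{G'}$.

Now let $W\subset V$ be a $G'$-stable subspace. By semi-simplicity, $W$ is the image of a projector in $\End(V)^{G'}=\End(V)^{G_0}$. Hence $W$ is $G_0$-stable. But the closed subgroup $\varphi(G')$ is the common stabilizer of such subspaces: it suffices to take the intersections of its ideal with the finite dimensional subrepresentations of $\mathcal O(G)$. Therefore $\varphi(G')=G_0$.\qed

\appendix

\section{A lemma of commutative algebra}
We use Chevalley's extension lemma in the following form \cite[Prop.~5.23]{AM}. {\it If $D\subset D'$ are integral domains and $D'$ is a finitely generated $D$-algebra, then there is a nonzero $u\in D$ such that every homomorphism from $D$ to an algebraically closed field that does not kill $u$ extends to $D'$.}

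\begin{lemma}\label{lem:chevalley}
Let $R$ be a nonzero super-commutative $\bbQ$-algebra. Let $P$ be a finitely generated super-commutative $R$-algebra that contains the polynomial ring $R[T]$, with $T$ even. Then $T-a$ is not invertible in $P$ for some $a\in\bbQ$.
\end{lemma}
\begin{proof}
The nilradicals contain the odd parts, and the nilradical of $R[T]$ consists of the polynomials with nilpotent coefficients. Dividing by nilradicals, we may assume that $R$ and $P$ are commutative.

Let $\mathfrak p$ be a minimal prime of $R$. Then $\mathfrak p[T]$ is a minimal prime of $R[T]$. The localization of $P$ at $\mathfrak p[T]$ is nonzero, and any of its primes gives a prime $\mathfrak q$ of $P$ lying over $\mathfrak p[T]$. Replacing $R$ and $P$ by $R/\mathfrak p$ and $P/\mathfrak q$, we may assume that both are domains.

Let $u\in R[T]$ be given by Chevalley's lemma for $R[T]\subset P$, and choose $a\in\bbQ$ with $u(a)\neq0$. Evaluation at $a$, with values in an algebraic closure of the fraction field of $R$, extends to $P$. This extension kills $T-a$.
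\end{proof}

\end{document}
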